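\documentclass[amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Mode-locked Bloch oscillations at strong collective coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\textbf{Abstract}. Bloch oscillations in a unidirectionally pumped ring cavity have so far been found to lock only when an external lattice dominates the collective atomic recoil lasing. We show analytically that neither weak coupling nor the external lattice is needed. A condensate subject to a weak constant force can oscillate in the lattice that it generates itself. For every coupling strength and detuning, its adiabatic motion converges to a single cycle. This cycle lasts exactly one Bloch period, during which one photon per atom leaves the cavity. For suitably prepared states, we prove that the full mean-field equations follow this motion with exponentially small error, for a number of periods inversely proportional to the force. The proof retains all momentum states and includes broad cavities.
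\end{abstract}

\maketitle

\section{Introduction}

A constant force acting on ultracold atoms in an optical lattice can be measured through their Bloch frequency \cite{BenDahan,Peik}. The usual readout destroys the sample. An optical cavity avoids this, because the atomic motion modulates the light that leaks out \cite{Venkatesh,Peden,Kessler}. The light also acts back on the atoms. In a ring cavity pumped from one side, the backaction takes the form of collective atomic recoil lasing (CARL), in which the atoms form a density grating and are pushed along by the pump light they reflect \cite{Bonifacio,Kruse,Piovella}.

Samoylova \emph{et al.} \cite{S14} combined CARL with an external lattice. Their simulations showed mode-locked Bloch oscillations and periodic light bursts, provided that the backscattered field stays below the lattice field. At stronger coupling the bursts became irregular and the atoms drifted away. A later numerical study of the weak-coupling regime found it robust against noise and collisions \cite{S15}. Goldwin \emph{et al.} \cite{Goldwin} found no shift of the Bloch frequency with two-sided pumping, but remarked that a shift is not obviously excluded when the lattice can accelerate. Bloch oscillations have also been observed in a self-organized lattice pinned by the mirrors of a linear cavity \cite{Georges}, and the fall of an unpinned lattice has been proposed as a gravity signal \cite{Gietka}. To our knowledge, locking has not been established in the regime dominated by CARL.

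In this letter, we remove the restriction to weak coupling. Without any external lattice, we show that the adiabatic motion has a unique attracting cycle at every coupling strength. Its period is exactly the Bloch period, although the lattice slides and changes its depth. We then bound the error of the adiabatic description for the full equations of Ref.~\cite{S14}. The same bound shows that oscillations in an external lattice persist at strong coupling if the pump is red-detuned. The idea of following the ground state at fixed total momentum comes from the lattice-free Bloch oscillations of solitons and impurities \cite{Kosevich,Gangardt}. Here that momentum is drained by the cavity, and the drain provides the locking.

In the following, we determine the self-organized ground states, solve the adiabatic dynamics, and compare it with the exact one.

\section{Model}

We use the mean-field equations of Ref.~\cite{S14} for $N$ condensed atoms of mass $m$ with acceleration $a$. In the falling frame, the normalized amplitudes $C_n$ of the momenta $2n\hbar k_0$ and the probe amplitude $\alpha$ obey
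\begin{align}
\frac{dC_n}{dt}&=-4i\omega_r(n+\nu_bt)^2C_n+U_0\left[(\alpha^*+\alpha_0)C_{n+1}-(\alpha+\alpha_0)C_{n-1}\right],\nonumber\\
\frac{d\alpha}{dt}&=NU_0\sum_nC_{n-1}^*C_n+(i\delta-\kappa)\alpha .
\label{orig}
\end{align}
Here $\omega_r=\hbar k_0^2/2m$ is the recoil frequency and $\nu_b=1/\tau_b=ma/2\hbar k_0$ is the Bloch frequency. The pump--probe coupling and detuning are $U_0$ and $\delta$, the field decay rate is $\kappa$, and $\alpha_0=W_0/4U_0$ represents an external lattice of depth $\hbar W_0$. Collisions, spontaneous emission and quantum fluctuations are not included.

We replace $C_n$ by $i^nC_n$, set $A=U_0\alpha/4\omega_r$, and introduce
\begin{equation}
\epsilon=\frac{\nu_b}{4\omega_r},\quad
\mu=\frac{16\omega_r^2}{NU_0^2},\quad
K=\frac{\kappa}{4\omega_r},\quad
\lambda=-\frac{\mu\delta}{4\omega_r},\quad
w=\frac{W_0}{16\omega_r},\quad
\bar s=\frac{\epsilon}{2\mu K}=\frac{NU_0^2\nu_b}{32\omega_r^2\kappa}.
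\end{equation}
Dots denote derivatives with respect to $4\omega_rt$, and primes with respect to $\tau=\nu_bt$. Then
\begin{align}
i\dot C_n&=(n+\tau)^2C_n-(A+w)C_{n-1}-(A^*+w)C_{n+1},\nonumber\\
i\mu\dot A&=(\lambda-i\mu K)A-b,\qquad b=\sum_nC_{n-1}^*C_n .
\label{full}
\end{align}
The ratio that had to stay below about one in Ref.~\cite{S14} is $NU_0/\kappa\alpha_0=2\bar s/\epsilon w$. We study $\epsilon\to0$ at fixed $\bar s$, where it diverges. We set $w=0$ until the end of Sec.~IV.

Equations (\ref{full}) then have two symmetries, a global atomic phase and the translation $C_n\to e^{in\vartheta}C_n$, $A\to e^{i\vartheta}A$. The total momentum per atom in the falling frame is
\begin{equation}
Q=\sum_nn|C_n|^2+\mu|A|^2,
\label{Q}
\end{equation}
and its laboratory value is $P=Q+\tau$. We also define the Doppler-shifted detuning $\Lambda=\lambda-2\mu P$. Direct differentiation gives the exact relations
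\begin{equation}
Q'=-\frac{|A|^2}{\bar s},\qquad \Lambda'=-2\mu\left(1-\frac{|A|^2}{\bar s}\right).
\label{slow}
\end{equation}
Thus $\xi=(Q,\Lambda)$ varies slowly, and recoil balances the force when $|A|^2=\bar s$.

To find the ground state at given $\xi$, we need some properties of the lowest Bloch band. Let
\begin{equation}
(hC)_n=(n-v)^2C_n-AC_{n-1}-A^*C_{n+1},
\end{equation}
where $v$ is the lattice velocity in the falling frame. Let $E(v,s)$ be the lowest eigenvalue of $h$, which depends on $A$ only through $s=|A|^2$. For $A=r>0$ it is simple, with a normalized eigenvector $\phi_n>0$. It is analytic, and even and 1-periodic in $v$, and $E_v$ has the sign of $\sin2\pi v$ (subscripts denote derivatives). First- and second-order perturbation theory give
\begin{equation}
E_v=2\sum_n(v-n)\phi_n^2,\qquad E_s=-b/r,\qquad E_{vv}<2,
\end{equation}
with $0<b<1$. Since $E_v$ vanishes at integer and half-integer $v$, we also have $|E_v|\le1$.

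We further need the sign of $E_{ss}$. The Trotter formula builds $e^{-th}$ from multiplications by Gaussians and convolutions with Poisson weights. Both operations preserve log-concavity of sequences, so $\phi$ is log-concave, by the argument of Ref.~\cite{BL}. Hence $a_n^-=\phi_{n-1}/\phi_n$ is nondecreasing and $a_n^+=\phi_{n+1}/\phi_n$ is nonincreasing. Neither is constant, and both have mean $b$ with respect to the weights $\phi_n^2$. Let $u_n\phi_n$ be the square-summable solution of $(h-E)u\phi=(a^--b)\phi$ orthogonal to $\phi$. Second-order perturbation theory in $A$ at fixed $A^*$ gives
\begin{equation}
sE_{ss}=-2\sum_n(a^+_n-b)\,u_n\phi_n^2 .
\label{cov}
\end{equation}
Multiplying the equation for $u$ by $\phi$ and summing up to $n$, we find
\begin{equation}
r\phi_n\phi_{n+1}(u_n-u_{n+1})=\sum_{j\le n}(a_j^--b)\phi_j^2<0 .
\end{equation}
So $u$ is strictly increasing, and the covariance in Eq.~(\ref{cov}) is negative. This proves
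\begin{equation}
E_{ss}(v,s)>0\qquad\text{for all $v$ and all $s>0$}.
\label{convex}
\end{equation}

Up to a function of $P$, the energy per atom is
\begin{equation}
H=\sum_n(n-Q)^2|C_n|^2+\Lambda|A|^2-2\,\mathrm{Re}(A^*b).
\end{equation}
For normalized states satisfying Eq.~(\ref{Q}), and for any $v$, it can be written as
\begin{equation}
H=\langle C,(h-E)C\rangle+\Phi(v,|A|^2),\qquad
\Phi(v,s)=E(v,s)+[\Lambda-2\mu(v-Q)]s-(v-Q)^2 .
\label{split}
\end{equation}
The function $\Phi$ is strictly concave in $v$ and strictly convex in $s$. Its saddle point satisfies
\begin{equation}
Q=v-\tfrac12E_v+\mu s,\qquad \Lambda=2\mu(v-Q)-E_s .
\label{saddle}
\end{equation}
The first equation determines $v(Q,s)$ uniquely. The second then gives, at fixed $Q$,
\begin{equation}
\frac{d\Lambda}{ds}=-D,\qquad D=E_{ss}+\frac{(2\mu-E_{vs})^2}{2-E_{vv}}>0 .
\label{D}
\end{equation}
Moreover, $\Lambda=\mu E_v-2\mu^2s+b/r$ tends to $-\infty$ as $s\to\infty$. Equations (\ref{saddle}) therefore define an analytic function $s(Q,\Lambda)>0$ on an open region $\mathcal O=\{\Lambda<\Lambda_{\max}(Q)\}$. It is 1-periodic in $Q$ and strictly decreasing in $\Lambda$. We call $\mathcal O$ the ordered region.

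The state $C=\phi$, $A=\sqrt s$ satisfies Eq.~(\ref{Q}). Fix $v$ in Eq.~(\ref{split}) at its saddle value. The first term is controlled by the spectral gap of $h$, and the second by Eq.~(\ref{convex}). Hence this state is the unique minimizer of $H$ up to the two symmetries, and near it
\begin{equation}
H-H_{\min}\ge c\,d^2 .
\label{coercive}
\end{equation}
Here $d$ is the distance from the minimizer, minimized over the symmetries, in the norm $\big(\sum_n[1+(n-Q)^2]|C_n|^2+|A|^2\big)^{1/2}$. Below, $c$ and $M$ denote small and large positive constants independent of $\epsilon$.

The boundary of $\mathcal O$ is approached when $s\to0$ with $\xi$ bounded. By Eq.~(\ref{saddle}), $-E_s$ then stays bounded. At the zone edge $-E_s\simeq1/(2\sqrt s)$, and $-E_s$ decreases with $s$ for every $v$. So $v$ must stay away from the zone edges. After a shift of the index $n$ we may take $|v|<1/2$, where \cite{DLMF}
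\begin{equation}
E=v^2-\frac{2s}{1-4v^2}+\beta s^2+O(s^3),\qquad \beta=\frac{7+20v^2}{2(1-v^2)(1-4v^2)^3}>0 .
\end{equation}
With $\zeta(v)=2\mu v+2/(1-4v^2)$, Eqs.~(\ref{saddle}) become
\begin{equation}
2Q=s\,\zeta_v+O(s^2),\qquad \Lambda+2\mu Q=\zeta(v)-2\beta s+O(s^2).
\label{edge}
\end{equation}
Thus $\Lambda_{\max}=\infty$ unless $Q$ is an integer, and $\Lambda_{\max}\ge\min\zeta$ if it is. The ordered region is the whole plane except for one half-line at each integer $Q$. On these half-lines the ground state is a plane wave without light.

\section{Mode locking}

In the adiabatic description the system stays in its ground state, so that Eqs.~(\ref{slow}) close:
\begin{equation}
Q'=-\frac{s(Q,\Lambda)}{\bar s},\qquad \Lambda'=-2\mu\left[1-\frac{s(Q,\Lambda)}{\bar s}\right],\qquad \Lambda+2\mu Q=\lambda-2\mu\tau .
\label{reduced}
\end{equation}
We solve this system here and justify it in Sec.~IV.

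We first show that the self-generated lattice never switches off. On a finite time interval $\Lambda$ is bounded below, so $s$ and $\xi'$ are bounded. A solution can therefore leave $\mathcal O$ only if $s\to0$ at some time $\tau_*$. In that case Eqs.~(\ref{edge}) apply, with $Q\to0$. The second of them gives $\lambda-2\mu\tau_*\ge\min\zeta$, and hence, shortly before $\tau_*$,
\begin{equation}
\zeta(v)-\min\zeta\ge2\mu(\tau_*-\tau)+\beta s .
\end{equation}
Since $\zeta_{vv}\ge16$, we have $\zeta_v^2\ge32(\zeta-\min\zeta)$. So $|\zeta_v|$ is much larger than $s$, and is at least $c\sqrt{\tau_*-\tau}$. The first of Eqs.~(\ref{edge}) now yields $|Q|\ge cs\sqrt{\tau_*-\tau}$, that is,
\begin{equation}
|Q'/Q|\le M(\tau_*-\tau)^{-1/2}.
\end{equation}
The right-hand side is integrable, so $Q$ cannot reach zero. This contradiction shows that every solution remains in $\mathcal O$ for all times.

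Let $L(Q)$ be the value of $\Lambda$ at which $s=\bar s$. It is continuous and periodic, and $s>\bar s$ precisely when $\Lambda<L(Q)$. The momentum $Q$ decreases without bound. Otherwise $\Lambda$ would tend to $-\infty$, which would give $Q'<-1$. We can therefore define a return map $R$ on the line $Q=1/2$ (mod 1), all of which lies in $\mathcal O$. If $T(\Lambda)$ is the return time, the last of Eqs.~(\ref{reduced}) gives
\begin{equation}
R(\Lambda)=\Lambda+2\mu\,[1-T(\Lambda)].
\label{return}
\end{equation}
If $\Lambda>\max L+2\mu$, then $s<\bar s$ during one unit of time, so $T>1$. If $\Lambda<\min L-2\mu$, then $s>\bar s$ until the return, so $T<1$. Hence $R$ has a fixed point.

Using $-Q$ as the time variable, we have $d\Lambda/d(-Q)=2\mu(1-\bar s/s)$. Linearizing this equation with the help of Eq.~(\ref{D}), we obtain
\begin{equation}
\frac{dR}{d\Lambda}=e^{-\Gamma},\qquad \Gamma=2\mu\int_0^T\frac{d\tau}{sD}>0 .
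\label{rate}
\end{equation}
So the fixed point is unique and attracts the whole line. Equation (\ref{return}) forces its period to be $T=1$. The phase of the cycle is locked as well, because the time of each return is determined by $\Lambda$ through $\Lambda+2\mu Q=\lambda-2\mu\tau$.

The cycle can be read from the probe light. The number of photons emitted in one period is
\begin{equation}
2\kappa\int_0^{\tau_b}|\alpha|^2dt=N\int_0^1\frac{s}{\bar s}\,d\tau=N .
\end{equation}
The probe frequency differs from that of the pump by $8\omega_rV$, where $V=v+\tau$ is the lattice velocity in the laboratory. Suppose that $s$ and $V$ both had the period $1/j$ for some integer $j\ge2$. Then $P$ would have this period too, and so would $E_v=2(V-P+\mu s)$. But $v$ takes all real values and decreases by $1/j$ in this time. The sign of $\sin2\pi v$ would then have period $1/j$, which is false. The signal is therefore never stationary, and its fundamental frequency is $\nu_b$.

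\medskip\noindent\textbf{Result 1.} \emph{Let $\mu>0$, $\bar s>0$ and $\lambda$ be arbitrary. All solutions of Eqs.~(\ref{reduced}) that start in $\mathcal O$ at $\tau=0$ converge to one and the same solution, in which $P$, $s$ and $V$ are periodic. The asymptotic rate per period is given by Eq.~(\ref{rate}). The least common period of the probe intensity and frequency is exactly $\tau_b$, and $N$ photons are emitted per period.}
\medskip

The locking comes from the Doppler shift. If the atoms lag behind the pump's push, $\Lambda$ decreases, the lattice deepens, and the recoil force grows. The cycle in the $(Q,\Lambda)$ plane does not depend on $\lambda$. Since $P=(\lambda-\Lambda)/2\mu$, the detuning only sets the mean velocity, and it can be chosen so that the cloud hovers.

\section{Full dynamics}

We now return to Eqs.~(\ref{full}) and consider two limits with $\epsilon\to0$.
\begin{itemize}
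\item[(I)] The parameters $\mu$ and $\bar s$ are fixed and arbitrary. The ratio $\kappa/\nu_b$ is then also fixed and arbitrary.
\item[(II)] The parameter $\bar s>1/4$ is fixed, while $\mu\le\mu_0$ and $K\le K_0$ may vary, with $\mu_0$ small and $K_0$ arbitrary. A cavity of any fixed linewidth belongs to this case.
\end{itemize}
In both cases $\mu\ge c\epsilon$ and $\mu K=\epsilon/2\bar s$.

In case (I) we fix any initial point in $\mathcal O$ and work in a compact neighborhood of its orbit, modulo $Q\to Q+1$. The cycle is hyperbolic and attracting, so this orbit stays in the neighborhood and converges to a nearby cycle under any small $C^1$ change of the function $s$.

In case (II), note that Eqs.~(\ref{split})--(\ref{coercive}) remain valid at $\mu=0$. There $\Lambda=b/r$ takes all values in $(0,2)$ for every $Q$, and $0<L=b/\sqrt{\bar s}<2$. Choose $0<\Lambda_1<\min L$ and $\max L<\Lambda_2<2$. For small $\mu_0$, the strip $\Lambda_1\le\Lambda\le\Lambda_2$ lies in $\mathcal O$ and the flow points inward on its edges. We take the initial point in this strip. The inward flow and the inequality $\partial_\Lambda s<0$ survive small $C^1$ changes of $s$, uniformly in $\mu$, and so does the return-map argument. In both cases, Eq.~(\ref{return}) keeps the period of the perturbed cycle equal to one.

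The first step is to correct the ground states for their slow motion. We use the iteration of Neishtadt and MacKay, described in Ref.~\cite{KW}. Modulo the symmetries, Eqs.~(\ref{full}) read
\begin{equation}
i\dot C=(h-e)C,\qquad i\mu\dot A=[\Lambda-2\mu(v-Q)-i\mu K]A-b,
\label{frame}
\end{equation}
where the real functions of time $v$ and $e$ may be chosen freely. We look for $z(\xi)=(C,r,v,e)$, with $A=r$ and $v$ real and $e$ allowed to be complex, such that
\begin{gather}
(h-e)C=i\epsilon\,f\cdot\partial_\xi C,\qquad [\Lambda-2\mu(v-Q)]r=\mathrm{Re}\,b,\nonumber\\
\sum_nn|C_n|^2+\mu r^2=Q,\qquad \sum_n|C_n|^2=1,\qquad \mathrm{Im}\langle\phi,C\rangle=0 .
\label{inv}
\end{gather}
Here $f$ is the right-hand side of Eqs.~(\ref{slow}) with $|A|=r$, and $\phi$ is the ground state at $\xi$. We write this system as $F(z,\xi)=\epsilon G[z]$ and measure $C$ in the space $H^2$, with weights $1+(n-Q)^4$.

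At $\epsilon=0$ the solution is the ground state $z_0(\xi)$, and $\partial_zF$ is invertible there. Indeed, $E$ is simple, so the variations of $C$ and $e$ can be eliminated. What remains is the Jacobian of Eqs.~(\ref{saddle}), which is nonsingular by $E_{vv}<2$ and Eq.~(\ref{D}). Treating real and imaginary parts as independent complex variables, we obtain an analytic local inverse of $F$ for $\xi$ in a complex neighborhood of fixed width $\sigma$.

Define $z_{j+1}$ by $F(z_{j+1},\xi)=\epsilon G[z_j]$, so that $z_1-z_0=O(\epsilon)$. If the width is reduced by $\ell$ at each step, Cauchy's estimate gives
\begin{equation}
\|z_{j+1}-z_j\|\le\frac{M\epsilon}{\ell}\,\|z_j-z_{j-1}\|
\end{equation}
in the supremum norms, as long as the iterates stay near $z_0$ with bounded derivatives. Take $\ell=2M\epsilon$. The differences are then $O(2^{-j}\epsilon)$ and their derivatives are $O(2^{-j})$, which closes the induction. After about $\sigma/2\ell$ steps we have a family of states $Z(\xi)$ that is $O(\epsilon)$-close to the ground states in $C^1$. It satisfies the first of Eqs.~(\ref{inv}) up to a residual $\varrho=O(e^{-c/\epsilon})$ in $H^2$, and the others exactly. The iteration commutes with the unit shift of $n$, $v$ and $Q$, so the intensity $s_\epsilon=r^2$ is 1-periodic in $Q$.

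It remains to check the imaginary part of the field equation. Pairing the first of Eqs.~(\ref{inv}) with $C$ gives $\mathrm{Im}\,e=O(\varrho)$. Pairing it with $(n-Q)C$ shows that $\sum_nn|C_n|^2$ changes at the rate $2r\,\mathrm{Im}\,b+O(\varrho)$. By the momentum constraint this rate equals $-2\mu r(\dot r+Kr)$. Hence $\mu\dot r=-\mu Kr-\mathrm{Im}\,b+O(\varrho)$, as required. Division by $\mu\ge c\epsilon$ leaves the residual exponentially small, and we keep calling it $\varrho$.

The second step is an energy estimate in the manner of Refs.~\cite{GSS,KW}. Take an exact solution with initial data in $H^2$, and let $\xi$ now denote its own slow variables. By shifting $n$, we keep $|Q|\le1$. We fix the symmetries by requiring $C_0,C_1>0$, which is possible near $Z$ because $\phi_0,\phi_1>0$. The normalization and Eq.~(\ref{Q}) then determine $C_0$ and $C_1$ from $y=((C_n)_{n\ne0,1},A)$.

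In Eqs.~(\ref{frame}), $v$ and $e$ are the Lagrange multipliers of these two constraints. They are fixed, as smooth functions of $(y,\xi)$, by the vanishing of the real parts of $i\dot C_0$ and $i\dot C_1$. The chain rule therefore gives
\begin{equation}
\dot y=J\nabla H(y,\xi)-K\Pi y .
\label{canon}
\end{equation}
Here $\nabla=\partial/\partial y^*$, and $\Pi$ projects on the field component. The operator $J$ equals $-i$ on the atomic components and $-i/\mu$ on the field. It is antisymmetric for the product $y_1\cdot y_2=2\,\mathrm{Re}\sum y_1^*y_2$.

Let $Y(\xi)$ represent $Z(\xi)$ in these coordinates, and set $\eta=y-Y(\xi)$ and $\gamma=\nabla H(y,\xi)-\nabla H(Y,\xi)$. We use the norm introduced below Eq.~(\ref{coercive}). Because $Z$ is bounded in $H^2$, $\|\eta\|$ is equivalent to the distance from $Z(\xi)$ modulo the symmetries. Subtracting the equation for $Y$ from Eq.~(\ref{canon}), we get
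\begin{equation}
\dot\eta=J\gamma-K\Pi\eta+O(\epsilon\|\eta\|+\varrho).
\label{eta}
\end{equation}
Consider the relative energy
\begin{equation}
\mathcal W=H(Y+\eta,\xi)-H(Y,\xi)-\nabla H(Y,\xi)\cdot\eta .
\end{equation}
By Eq.~(\ref{coercive}), it is bounded above and below by multiples of $\|\eta\|^2$ for small $\epsilon$ and $\eta$. Its gradient in $\eta$ is $\gamma$, and its derivative in $\xi$ at fixed $\eta$ is $O(\|\eta\|^2)$. Since $\gamma\cdot J\gamma=0$,
\begin{equation}
\dot{\mathcal W}=-K\gamma_A\cdot\eta_A+O(\epsilon\|\eta\|^2+\varrho\|\eta\|),
\label{Wdot}
\end{equation}
where the subscript $A$ denotes the field component. In case (I), $K=O(\epsilon)$ and the first term is absorbed in the second.

In case (II), $K$ need not be small. Let $\Delta b$ be the difference of $b$ between $y$ and $Y$. Equations (\ref{frame}) and (\ref{eta}) give two expressions for $\gamma_A$:
\begin{equation}
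\gamma_A=\Lambda\eta_A-\Delta b+O(\mu\|\eta\|),\qquad \gamma_A=i\mu\dot\eta_A+O(\mu\|\eta\|+\mu\varrho).
\end{equation}
We use the first to eliminate $\eta_A$ and drop the negative term $-K\gamma_A\cdot\gamma_A/\Lambda$. Inserting the second, and using $\mu K=\epsilon/2\bar s$, we find
\begin{equation}
-K\gamma_A\cdot\eta_A\le-\frac{\epsilon}{2\bar s\Lambda}\,(i\dot\eta_A)\cdot\Delta b+O(\epsilon\|\eta\|^2+\varrho\|\eta\|).
\end{equation}
The atomic equation gives $\dot b=-i\sum_n(2n-1-2v)C_{n-1}^*C_n$. This is a smooth function of $(y,\xi)$ that contains no factor $1/\mu$. Hence the time derivative of $\Delta b$ is $O(\|\eta\|+\varrho)$. Adding $\epsilon\,(i\eta_A)\cdot\Delta b/(2\bar s\Lambda)$ to $\mathcal W$ therefore cancels the remaining term, while changing $\mathcal W$ only by $O(\epsilon\|\eta\|^2)$.

In both cases we obtain $\dot{\mathcal W}\le M\epsilon\mathcal W+M\varrho\sqrt{\mathcal W}$, to which Gronwall's inequality applies. Each shift of $n$ costs a constant factor, and there are at most $M(1+\tau)$ shifts up to time $\tau$. Finally, the exact Eqs.~(\ref{slow}) differ by $O(\|\eta\|)$ from Eqs.~(\ref{reduced}) with $s$ replaced by $s_\epsilon$. A second use of Gronwall's inequality controls $\xi$ and completes the proof of the following statement.

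\medskip\noindent\textbf{Result 2.} \emph{Let $w=0$, and let $\epsilon$ be small enough in case (I) or (II). Let $\xi_\epsilon(\tau)$ solve Eqs.~(\ref{reduced}) with $s$ replaced by $s_\epsilon=s+O(\epsilon)$. It converges to a cycle of period exactly $\tau_b$, with $N$ photons emitted per period. Consider a solution of Eqs.~(\ref{full}) with the same initial $\xi$, starting at distance $d_0$ from $Z(\xi)$. Its distance from $Z(\xi_\epsilon(\tau))$, modulo the symmetries, satisfies}
\begin{equation}
d(\tau)\le Me^{M\tau}\left(d_0+e^{-c/\epsilon}\right)
\label{bound}
\end{equation}
\emph{as long as the right-hand side is smaller than $c$.}
\medskip

A state prepared on the family $Z$ thus follows the locked motion with exponentially small error for a number of periods proportional to $\omega_r/\nu_b$. The uncorrected ground state has $d_0=O(\epsilon)$, and the guaranteed number of periods is then proportional to $\ln(\omega_r/\nu_b)$. In case (I), both times are long compared with the locking time $1/\Gamma$, so the exact solution displays the capture into the cycle. In case (II), $\Gamma$ is of order $\mu$. For a fixed linewidth, the bound then shows the persistence of the cycle but covers only part of the capture.

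We finally restore the external lattice, $w>0$, and take a red-detuned pump, $\lambda>0$. Only the global phase symmetry remains. With $A+w=\sqrt s\,e^{i\vartheta}$ and $h$ evaluated at $v=-\tau$ and field $A+w$, the energy is
\begin{equation}
H=\langle C,(h-E)C\rangle+E(-\tau,s)+\lambda\left(s-2w\sqrt s\cos\vartheta+w^2\right).
\end{equation}
Its minimum requires $\vartheta=0$ and $E_s+\lambda-\lambda w/\sqrt s=0$. By Eq.~(\ref{convex}), the left-hand side of this condition has positive derivative in $s$, and it runs from $-\infty$ to $\lambda$. So the minimizer is unique, and Eq.~(\ref{coercive}) holds with $Q$ replaced by $-\tau$ in the norm.

The only slow variable is now $\tau$. The first two of Eqs.~(\ref{inv}) are replaced by
\begin{equation}
(h-e)C=i\epsilon C',\qquad \lambda A-b=i\epsilon\left(\mu A'+A/2\bar s\right),
\end{equation}
with $A$ complex, and the momentum constraint is dropped. The linearization is invertible by Eq.~(\ref{coercive}), so the same iteration applies. In the energy estimate we impose only $C_0>0$. We then have $\gamma_A=\lambda\eta_A-\Delta b$, and the argument of case (II) applies with $\lambda$ in place of $\Lambda$.

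\medskip\noindent\textbf{Result 3.} \emph{Fix any $w,\lambda,\bar s>0$ and any upper bounds on $\mu$ and $K$. For small $\epsilon$, there is a Bloch-oscillating state within $O(\epsilon)$ of the ground state whose probe field has period $\tau_b$. Solutions of Eqs.~(\ref{full}) that start at distance $d_0$ from it obey Eq.~(\ref{bound}), although $NU_0/\kappa\alpha_0\to\infty$.}

\section{Conclusion}

Weak collective coupling is not a requirement for mode-locked Bloch oscillations. The CARL grating can replace the external lattice, and the Doppler dependence of its depth locks the motion to the Bloch frequency. The resulting signal contains $N$ photons per period, compared with about 140 for $4\times10^4$ atoms in the example of Ref.~\cite{S14}.

There is no conflict with the irregular dynamics reported there, which had $\bar s\approx10^{-3}$ and a broad cavity, outside both of our limits. For the same $\kappa=160\omega_r$ and $\nu_b=0.035\omega_r$, the condition $\bar s>1/4$ is met, for instance, by $N=10^6$ and $U_0=0.2\omega_r$. This only indicates the scale, since we have not evaluated the constants in Eq.~(\ref{bound}).

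The attraction proved here concerns the collective momentum and the light field slaved to it. We have not shown that excitations of higher bands decay, as they do in the weak-coupling simulations \cite{S15}, and Eq.~(\ref{bound}) allows them to grow. Their growth or damping rates, together with quantum noise and spontaneous emission, will decide the lifetime in an experiment.

\end{document}
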